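\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Per}{Per}

\numberwithin{equation}{section}

\begin{document}
\title{Marginality of short-range spin glasses \\ and an Imry--Ma theorem for the overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the overlap in a finite window approaches its infinite-volume value in a metastate of a Gaussian spin glass on $\Z^d$. The rate is measured by the spin glass susceptibility at fixed overlap. In two dimensions, replica symmetry breaking is shown to force this susceptibility to be infinite. This holds at every positive temperature and for every finite-range model, planar or not, with or without external fields and multi-spin interactions. In particular, there is no two-dimensional glass phase with broken replica symmetry and a finite correlation length. In every dimension, the other proposed phases of the Edwards--Anderson model, the two-state phase and chaotic pairs, are shown to have a susceptibility that grows at least linearly with the window. A step in the proof is that the free energy difference between two states of a periodic metastate has a variance at most of the order of the surface. It follows that a dispersed metastate is chaotic under a change of order $1/L$ in the correlation of the couplings in a box of side $L$.
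\end{abstract}

\section{Introduction}

The Edwards--Anderson (EA) model in a box $\Lambda\subset\Z^d$, $d\geq2$, with periodic boundary conditions has Hamiltonian
\begin{equation}
\label{eqn: H EA}
H_{\Lambda,J}(\sigma)=-\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y\ ,\qquad \sigma\in\{-1,+1\}^\Lambda .
\end{equation}
The sum runs over nearest neighbors and the couplings are independent standard Gaussians. Its Gibbs measure $G_{\Lambda,J}$ is proportional to $e^{-\beta H_{\Lambda,J}}$, where $\beta\in(0,\infty)$ is fixed throughout. As $\Lambda\to\Z^d$, the system is described by a metastate, which is a probability measure on infinite-volume Gibbs states \cite{AW,NS97}. Arguin and Damron \cite{AD} associate a Random Overlap Structure (ROSt) to the metastate. They sample replicas from one of its states, measure their overlaps $R^W$ in a window $W$, and take the limit $R$ of $R^W$. They ask how the dimension affects the structure so obtained, and they prove that it is stochastically stable, as in mean field.

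There are three main candidates for the metastate at low temperature; see \cite{NS97,Read}. In the two-state (droplet) picture \cite{FH86,FH88}, it consists of one flip-related pair of pure states. In the chaotic pairs picture, it is spread over many such pairs. With replica symmetry breaking (RSB), the overlap $R$ is random even when the Gibbs state is given. None of the three is known to occur in the EA model. On one point the rival theories agree: the spin glass phase should be {\it marginal}, that is, its truncated correlations should not be summable \cite{FH86,DK}. By contrast, those of the Ising ferromagnet decay exponentially in the whole ordered phase \cite{DGR}. Mean-field theory does offer a glass phase that is not marginal. This is the one-step RSB phase of the $p$-spin models, on which the theory of the ideal glass is built \cite{KTW}. Analogies with the random field Ising model \cite{SWHW} suggest that it does not survive in two dimensions.

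In this paper we prove such statements in terms of the susceptibility at fixed overlap,
$$
\chi_L=L^d\ \E\big[(R^{W_L}-R)^2\big]\ ,
$$
where $W_L$ is a cube of side $L$. The main result, Theorem~\ref{thm: 2d}, is that {\it in two dimensions, replica symmetry breaking implies $\max_{r\leq L}\chi_r\geq c\log L$}. It applies to all finite-range Gaussian models, including the EA model in a field and the short-range $p$-spin models.

The Imry--Ma argument \cite{IM} and its rigorous version \cite{AW} do not give this. They need two states whose local magnetizations can be told apart by looking at the disorder, whereas the states of a spin glass are statistically identical and may be rearranged by a tiny change of the couplings. For this reason the variance bound of \cite{ANSW} assumes that the states come from metastates with different averages, and that of \cite{ANS} depends on the extent of disorder chaos. We make no assumption of either kind. The role of the random field is played by the couplings as seen from a replica. Its fluctuations are bounded below by the Cram\'er--Rao inequality, and a sum over scales as in \cite{MW} shows that they are too large to be held by a surface tension.

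The phases without RSB are treated in Section~\ref{subsec: all d}, in every dimension. We prove that $\chi_L\geq cL$ in the chaotic pairs picture, and that either $\chi_L$ or its analogue for the spin overlap is at least of order $L$ if the spin-flip symmetry is broken. The first bound rests on Proposition~\ref{prop: surface}, which says that the free energy of a boundary has a variance at most of the order of its area. This bound of Fisher and Huse \cite{FH88} was known for gauge-related boundary conditions; see \cite{ANSW}, and \cite{WZC} for a weaker bound in another case. Here it is obtained for the states of the metastate themselves. Corollary~\ref{cor: trichotomy} collects the results: an EA model with bounded susceptibilities either has a trivial metastate and trivial overlaps, or has RSB and lives in dimension at least three. Section~\ref{sec: MF} compares this with mean-field models, and the main theorem is proved in Section~\ref{sec: proof}.

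We do not settle which phase occurs. In particular, marginal phases are not excluded in two dimensions. Stronger conclusions have been sought through variance lower bounds of the order of the volume \cite{NS24}, and we make no use of those. Several of our tools are borrowed. That the disorder is log-concave given a replica is a recent observation; see \cite[Sections 1.3 and 1.4]{ALMP} and the references there. Shifts of the disorder in the direction of a replica are used in \cite{ALMP}, and are related to the invariance of Panchenko \cite{Panchenko}. The link between small variance and chaos is due to Chatterjee \cite{Chatterjee}, and the proof of Theorem~\ref{thm: flip} starts from a gauge argument that he used at zero temperature \cite{Chatterjee23}.

\section{Definitions}

\subsection{Models and metastates}

Let $\X$ be a translation-invariant collection of non-empty subsets of $\Z^d$ of $\ell^1$-diameter at most $r_0$. Let $a_X\in[0,1]$ and $b_X\in\R$ be translation-invariant coefficients, with the $a_X$ not all zero. A {\it finite-range model} is given by the formal Hamiltonian
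\begin{equation}
\label{eqn: H}
H_J(\sigma)=-\sum_{X\in\X}(a_XJ_X+b_X)\,\sigma_X\ ,\qquad \sigma_X=\prod_{x\in X}\sigma_x\ ,
\end{equation}
where the $J_X$ are independent standard Gaussians with joint law $\nu$. We write $s_X=a_X\sigma_X$. The model is {\it centered} if $b\equiv0$. The EA model is the centered model in which $\X$ is the set of edges and $a\equiv1$. Uniform and Gaussian fields are obtained by including the singletons in $\X$.

For finite $W\subset\Z^d$, let $W^*$ be the set of $X\in\X$ whose lexicographically first site lies in $W$. Thus $|W^*|=m|W|$ for a constant $m$. Let $W^\circ\subset W^*$ be the set of $X$ contained in $W$, and let $\partial W$ be the set of $X$ that meet both $W$ and its complement. We put $W_L=\{0,\dots,L-1\}^d$.

For a probability measure $\Gamma$ on $\{-1,+1\}^{\Z^d}$ and a finitely supported $k\in\R^\X$, define
$$
\Gamma^k(\cdot)=\frac{\Gamma(e^{\beta k\cdot s}\ \cdot\,)}{\Gamma(e^{\beta k\cdot s})}\ ,\qquad k\cdot s=\sum_Xk_Xs_X\ .
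$$
If $\Gamma$ is a Gibbs state for $J$, then $\Gamma^k$ is one for $J+k$. For $E\subset\X$, we denote by $J_E$ the restriction of $J$ to $E$, extended by zero.

\begin{df}
\label{df: meta}
A metastate is a probability kernel $\kappa_J(d\Gamma)$ such that, under $\prob=\nu(dJ)\kappa_J(d\Gamma)$,
\begin{enumerate}
\item $\Gamma$ is almost surely a Gibbs state for $\beta H_J$;
\item the law of $(J,\Gamma)$ is invariant under translations;
\item for every finite $E\subset\X$, the pair $(J_{E^c},\Gamma^{-J_E})$ is independent of $J_E$.
\end{enumerate}
It is called periodic if $\prob$ is a weak limit of the laws of $(J,G_{\Lambda,J})$ along periodic boxes increasing to $\Z^d$.
\end{df}

Such limits exist by compactness and have the three properties \cite{AW,NS97,AD}. The third is the usual covariance under local changes of the couplings. In finite volume it holds because $G_{\Lambda,J}^{-J_E}$ does not depend on $J_E$, and it passes to the limit by continuity. It implies that, for deterministic $k$,
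\begin{equation}
\label{eqn: ac}
\text{the law of $(J+k,\Gamma^k)$ has density $e^{k\cdot J-|k|^2/2}$ with respect to $\prob$.}
\end{equation}

The letters $c$ and $C$ denote positive constants that may depend on the model, on $\beta$ and on the metastate, and may change from line to line.

\subsection{Overlaps and susceptibilities}

Given $(J,\Gamma)$, replicas $\sigma,\sigma',\dots$ are sampled independently from $\Gamma$. We keep the notation $\prob$ and $\E$ for the joint law. The overlap and the spin overlap in a window are
$$
R^W(\sigma,\sigma')=\frac1{|W^*|}\sum_{X\in W^*}s_X(\sigma)s_X(\sigma')\ ,\qquad
q^W(\sigma,\sigma')=\frac1{|W|}\sum_{x\in W}\sigma_x\sigma'_x\ .
$$
In the EA model, $R^W$ is the edge overlap. By the ergodic theorem, $R^{W_L}$ and $q^{W_L}$ converge almost surely and in $L^2$ to translation-invariant limits $R$ and $q$. The values of $R$ on pairs of replicas form the ROSt of \cite{AD}.

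\begin{df}
The susceptibilities at fixed overlap are
$$
\chi_L=L^d\,\E\big[(R^{W_L}-R)^2\big]\ ,\qquad \chi^{\rm s}_L=L^d\,\E\big[(q^{W_L}-q)^2\big]\ .
$$
\end{df}

The limit $R$ is the conditional expectation of $R^{W_L}$ given the translation-invariant events. So $\chi_L$ is bounded whenever the covariances of the field $s_X(\sigma)s_X(\sigma')$, conditioned on these events, are summable in mean. The randomness of $R$ itself does not contribute to $\chi_L$.

\begin{df}
A metastate has replica symmetry breaking if, with positive probability, $R$ is not $\Gamma\times\Gamma$-almost surely constant. It is dispersed if, for some $X$, the variable $\Gamma(s_X)$ is not almost surely equal to
$$
\overline m_X(J)=\int\kappa_J(d\Gamma)\,\Gamma(s_X)\ .
$$
\end{df}

In the chaotic pairs picture the metastate is dispersed and has no RSB. In the two-state picture it has neither property, but $\E q^2>0$.

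\section{Preliminary results}

We write $\Cov_\Gamma$ and $\Var_\Gamma$ for covariance and variance under $\Gamma$. The first lemma bounds truncated correlations by overlap fluctuations.

\begin{lem}
\label{lem: cov}
For finite families $(f_i)$ and $(g_j)$ of bounded functions of the spins,
$$
\sum_{i,j}\Cov_\Gamma(f_i,g_j)^2\leq
\Var_{\Gamma\times\Gamma}\Big(\sum_if_i(\sigma)f_i(\sigma')\Big)^{1/2}\
\Var_{\Gamma\times\Gamma}\Big(\sum_jg_j(\sigma)g_j(\sigma')\Big)^{1/2}.
$$
\end{lem}
\begin{proof}
Let $\hat f_i=f_i-\Gamma(f_i)$ and consider the operator $A_f=\sum_i\hat f_i\otimes\hat f_i$ on $L^2(\Gamma)$. The left side is ${\rm Tr}(A_fA_g)\leq({\rm Tr}A_f^2)^{1/2}({\rm Tr}A_g^2)^{1/2}$. With $c_{ii'}=\Cov_\Gamma(f_i,f_{i'})$, the first variance on the right is
$$
\sum_{i,i'}c_{ii'}^2+2\sum_{i,i'}c_{ii'}\Gamma(f_i)\Gamma(f_{i'})\ \geq\ \sum_{i,i'}c_{ii'}^2={\rm Tr}A_f^2\ ,
$$
because the matrix $(c_{ii'})$ is positive semi-definite. The same holds for $g$.
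\end{proof}

If there is no RSB, then $R$ is a constant under $\Gamma\times\Gamma$. Hence, for any cube $W$ of side $L$,
\begin{equation}
\label{eqn: var chi}
\E\Var_{\Gamma\times\Gamma}(R^W)\leq L^{-d}\chi_L\qquad\text{and}\qquad
\sum_{X,X'\in W^*}\E\Cov_\Gamma(s_X,s_{X'})^2\leq m^2L^d\chi_L\ .
\end{equation}

The next lemma is the standard bound on the cost of gluing two configurations.

\begin{lem}
\label{lem: glue}
Let $\Gamma$ be a Gibbs state for $\beta H_J$ and let $\Lambda$ be finite. Denote by $\sigma'_\Lambda\sigma''_{\Lambda^c}$ the configuration equal to $\sigma'$ in $\Lambda$ and to $\sigma''$ elsewhere. For every measurable $f\geq0$,
$$
\Gamma(f)\geq\exp\Big(-4\beta\sum_{X\in\partial\Lambda}|a_XJ_X+b_X|\Big)\int f(\sigma'_\Lambda\sigma''_{\Lambda^c})\,\Gamma(d\sigma')\Gamma(d\sigma'')\ .
$$
\end{lem}
\begin{proof}
The ratio of the probabilities of a configuration in $\Lambda$ under two boundary conditions is at least the exponential factor. Average the second boundary condition over $\Gamma$. By the DLR equations, the conditional law in $\Lambda$ given $\sigma''_{\Lambda^c}$ is then at least this factor times the marginal of $\Gamma$ on $\Lambda$.
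\end{proof}

For finite $E\subset\X$, the free energy of the interactions in $E$ is
$$
F_E(J,\Gamma)=-\log\Gamma\big(e^{-\beta J_E\cdot s}\big)\ .
$$
It depends on all the couplings and on the choice of $\Gamma$. Nevertheless, it fluctuates no more than a sum of $|E|$ independent terms.

\begin{prop}
\label{prop: surface}
For a periodic metastate of a centered model, $\Var F_E\leq\beta^2|E|$.
\end{prop}
\begin{proof}
The function $F_E$ is continuous in $(J,\Gamma)$ and is bounded by $\beta\sum_{X\in E}|J_X|$. It is therefore enough to prove the bound in a large periodic box. For $t\in[0,1]$, let $\lambda_X=t\beta a_X$ if $X\in E$ and $\lambda_X=\beta a_X$ otherwise. Let $G_t$ be the Gibbs measure with weights $\exp\sum_X\lambda_XJ_X\sigma_X$ and partition function $Z_t(J)$. Then
\begin{equation}
\label{eqn: F int}
F_E=\log Z_1-\log Z_0=\int_0^1\beta\sum_{X\in E}a_XJ_X\,G_t(\sigma_X)\ dt\ .
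\end{equation}
Sample $\sigma$ from $G_t$ and set $Y_X=J_X\sigma_X$. Both $\nu$ and $Z_t$ are invariant under the gauge transformation $(J_X)\mapsto(J_X\sigma_X)$. Hence $Y$ has a density proportional to
$$
\exp\Big(-\frac{|y|^2}2+\lambda\cdot y-\log Z_t(y)\Big)\ .
$$
Since $\log Z_t$ is convex, the Hessian of minus the exponent is at least the identity. For such a density, the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} gives $\Var(u\cdot Y)\leq|u|^2$ for every vector $u$. The integrand in \eqref{eqn: F int} is the conditional expectation of $\beta\sum_{X\in E}a_XY_X$ given $J$, so its variance is at most $\beta^2|E|$. Minkowski's inequality finishes the proof.
\end{proof}

\section{Main Results}

\subsection{Replica symmetry breaking in two dimensions}

\begin{thm}
\label{thm: 2d}
Consider any finite-range model on $\Z^2$, any $\beta\in(0,\infty)$ and any metastate. If the metastate has replica symmetry breaking, then there is $c>0$ such that, for all large $L$,
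$$
\max_{r\leq L}\chi_r\geq c\log L\ .
$$
\end{thm}

The proof is the object of Section~\ref{sec: proof}. The model need not be centered or planar, and the metastate need not be periodic. Nothing is assumed about the number of pure states, their weights or the law of $R$. The theorem shows that, in a two-dimensional phase with RSB, the correlations of the local overlap at fixed $R$ cannot be summable.

\subsection{Phases without replica symmetry breaking}
\label{subsec: all d}

We now allow any dimension. To describe disorder chaos in the window $W=W_L$, let $J'$ be an independent copy of the couplings. For $t\geq0$, set $J^t_X=e^{-t}J_X+\sqrt{1-e^{-2t}}J'_X$ if $X\in W^\circ$, and $J^t_X=J_X$ otherwise. The state $\Gamma$ is carried by this change to $\Gamma_t=\Gamma^{J^t-J}$. Define
$$
\Delta_L(t)=\frac1{|W^\circ|}\sum_{X\in W^\circ}\Big(\E\big[\Gamma(s_X)\Gamma_t(s_X)\big]-\E\big[\overline m_X(J)\,\overline m_X(J^t)\big]\Big)\ .
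$$
This is the amount by which the mean overlap of $\Gamma$ with $\Gamma_t$ exceeds its mean overlap with an independent sample from $\kappa_{J^t}$. By translation invariance, the metastate is dispersed if and only if $\lim_L\Delta_L(0)>0$.

\begin{thm}
\label{thm: dispersed}
Consider a periodic metastate of a centered model on $\Z^d$, and let $L$ be large.
\begin{enumerate}
\item For all $t\in(0,1]$, we have $0\leq\Delta_L(t)\leq C/(tL)$.
\item If the metastate is dispersed and has no RSB, then $\chi_L\geq cL$.
\end{enumerate}
\end{thm}

By the first part, a state of a dispersed metastate is forgotten as soon as $t\gg1/L$. In other words, absence of chaos in the overlap excludes dispersal in every dimension. This should be compared with the relation between chaos and incongruent ground states found in \cite{ANS}.

\begin{proof}
Let $E=W^\circ\cup\partial W$ and $\zeta=\Gamma^{-J_E}$. Since the model is centered, the spins in $W$ are uniformly distributed under $\zeta$. Therefore the last term in
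$$
F_{\partial W}=\log\zeta\big(e^{\beta J_E\cdot s}\big)-\log\zeta\big(e^{\beta J_{W^\circ}\cdot s}\big)
$$
is a function of $J$ alone. By property 3 of Definition~\ref{df: meta}, the conditional law $\eta$ of $\zeta$ given $J$ depends only on $J_{E^c}$. Thus
$$
\phi:=F_{\partial W}-\E[F_{\partial W}\,|\,J]=\log\zeta\big(e^{\beta J_E\cdot s}\big)-\int\eta(d\zeta')\log\zeta'\big(e^{\beta J_E\cdot s}\big)\ .
$$
We regard $\phi$ as a smooth function of the Gaussian vector $J_{W^\circ}$, which is independent of $\zeta$ and of the other couplings. Its derivatives are
\begin{align*}
\partial_X\phi&=\beta\big(\Gamma(s_X)-\overline m_X(J)\big)\ ,\\
\partial_X\partial_{X'}\phi&=\beta^2\big(\Cov_\Gamma(s_X,s_{X'})-\E[\Cov_\Gamma(s_X,s_{X'})\,|\,J]\big)\ .
\end{align*}
Expand $\phi$ in Hermite polynomials of $J_{W^\circ}$, and let $w_i$ be the expected square of the component of degree $i$. Proposition~\ref{prop: surface} gives
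\begin{equation}
\label{eqn: w0}
\sum_iw_i=\E\phi^2\leq\beta^2|\partial W|\leq CL^{d-1}\ .
\end{equation}
Given $(J,J')$, the means of $\Gamma(s_X)$ and $\Gamma_t(s_X)$ are $\overline m_X(J)$ and $\overline m_X(J^t)$. Hence
\begin{equation}
\label{eqn: w1}
\beta^2|W^\circ|\,\Delta_L(t)=\E\big[\nabla\phi(J)\cdot\nabla\phi(J^t)\big]=\sum_i i\,e^{-(i-1)t}\,w_i\ .
\end{equation}
Since $ie^{-(i-1)t}\leq1/t$ for $t\leq1$, the first claim follows.

If the metastate is dispersed, then \eqref{eqn: w1} at $t=0$ gives $\sum_iiw_i\geq cL^d$. By the Cauchy--Schwarz inequality and \eqref{eqn: w0}, $\sum_ii^2w_i\geq cL^{d+1}$. As $\sum_iiw_i\leq CL^d$, we get for large $L$
$$
cL^{d+1}\leq\sum_ii(i-1)w_i=\sum_{X,X'\in W^\circ}\E(\partial_X\partial_{X'}\phi)^2\leq\beta^4\sum_{X,X'\in W^*}\E\Cov_\Gamma(s_X,s_{X'})^2\ .
$$
The second claim now follows from \eqref{eqn: var chi}.
\end{proof}

The remaining way to leave the paramagnetic phase is to break the spin-flip symmetry. The symmetry is discrete, but the effect on correlations resembles that of Goldstone modes.

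\begin{thm}
\label{thm: flip}
Consider a metastate of the EA model on $\Z^d$ that has no RSB and satisfies $\E q^2>0$. Then, for all large $L$,
$$
\chi^{\rm s}_L\ \chi_{3L}\geq cL^2\ .
$$
\end{thm}
\begin{proof}
Let $B$ be a cube with $x\in B$ and $y\notin B$. The state $\Gamma^{-J_{\partial B}}$ is invariant under the flip of all spins in $B$. Conditionally on this state, $\Gamma(\sigma_x\sigma_y)$ is therefore an odd function of the Gaussian vector $J_{\partial B}$. The Gaussian Poincar\'e inequality yields
$$
\E\,\Gamma(\sigma_x\sigma_y)^2\leq\beta^2\sum_{e\in\partial B}\E\Cov_\Gamma(\sigma_x\sigma_y,\sigma_e)^2\ .
$$
Take $x,y\in W=W_L$, and apply this to the cubes centered at $x$ with radius $0,1,\dots,|x-y|_\infty-1$. Their boundaries are disjoint subsets of $\widetilde W^*$, where $\widetilde W=\{-L,\dots,2L-1\}^d$. Summing over the cubes and then over $x$ and $y$, we obtain
\begin{equation}
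\label{eqn: spheres}
\sum_{x,y\in W}|x-y|_\infty\,\E\,\Gamma(\sigma_x\sigma_y)^2\leq\beta^2\sum_{x,y\in W}\ \sum_{e\in\widetilde W^*}\E\Cov_\Gamma(\sigma_x\sigma_y,\sigma_e)^2\ .
\end{equation}
We have $\sum_{x,y}\E\,\Gamma(\sigma_x\sigma_y)^2=L^{2d}\,\E(q^W)^2$, and at most $L^d(2\varepsilon L+1)^d$ pairs satisfy $|x-y|_\infty\leq\varepsilon L$. Choosing $\varepsilon$ small, we see that the left side of \eqref{eqn: spheres} is at least $cL^{2d+1}$. By Lemma~\ref{lem: cov} and the Cauchy--Schwarz inequality, the right side is at most
$$
CL^{3d}\Big(\E\Var_{\Gamma\times\Gamma}\big((q^W)^2\big)\Big)^{1/2}\Big(\E\Var_{\Gamma\times\Gamma}\big(R^{\widetilde W}\big)\Big)^{1/2}.
$$
In the absence of RSB, $q^2$ is constant under $\Gamma\times\Gamma$. This is shown in Appendix~\ref{app: spin}. So the first expected variance is at most $\E((q^W)^2-q^2)^2\leq4L^{-d}\chi^{\rm s}_L$. The second is at most $L^{-d}\chi_{3L}$ by \eqref{eqn: var chi}. Thus $cL^{2d+1}\leq CL^{2d}(\chi_L^{\rm s}\chi_{3L})^{1/2}$.
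\end{proof}

The three theorems together describe all phases of the EA model that are not marginal.

\begin{cor}
\label{cor: trichotomy}
Consider a periodic metastate of the EA model on $\Z^d$, $d\geq2$. Suppose that $\chi_L$ and $\chi_L^{\rm s}$ are bounded, or only that they are $o(\log L)$. Then one of the following holds.
\begin{enumerate}
\item The measure $\kappa_J$ is almost surely a point mass, $R$ is deterministic and $q=0$.
\item The dimension is at least three and the metastate has replica symmetry breaking.
\end{enumerate}
\end{cor}
\begin{proof}
If there is RSB, then $d\geq3$ by Theorem~\ref{thm: 2d}. Suppose that there is none. Then $q=0$ by Theorem~\ref{thm: flip}, and $\Gamma(s_X)=\overline m_X(J)$ for all $X$ by Theorem~\ref{thm: dispersed}. By \eqref{eqn: ac} and Fubini's theorem, for each finitely supported $k$ we have almost surely
$$
\log\Gamma(e^{\beta k\cdot s})=\beta\int_0^1\Gamma^{tk}(k\cdot s)\,dt=\beta\int_0^1k\cdot\overline m(J+tk)\,dt\ .
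$$
The functions $e^{\beta k\cdot s}$ span all products of an even number of spins. So the even correlations of $\Gamma$ are functions of $J$. The odd ones vanish, as they do in finite volume, and thus $\kappa_J$ is a point mass. Finally, $R$ equals its mean under $\Gamma\times\Gamma$. This is a translation-invariant function of $J$, hence a constant.
\end{proof}

\section{Relation to mean-field models}
\label{sec: MF}

The metastate and the window overlaps can be constructed for the Sherrington--Kirkpatrick model \cite[Section 5]{AD}, and in the same way for any mixed $p$-spin model. The window is the set of the first $N$ spins. Since the law of the model is invariant under permutations of the sites, the variables $\sigma_x\sigma_x'$ form an exchangeable sequence. By de Finetti's theorem they are independent given their mean $q$, so that
$$
N\,\E\big[(q^N-q)^2\big]=1-\E q^2\leq1\ .
$$
The $p$-spin overlap is $(q^N)^p$ up to an error of order $1/N$, so it obeys a bound of the same form. In mean field, then, the susceptibility at fixed overlap is bounded at every temperature, whatever the pattern of symmetry breaking.

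Stochastic stability does not distinguish the lattice from the complete graph, but this property does. By Theorem~\ref{thm: 2d}, no finite-range model on $\Z^2$ reproduces both a mean-field ROSt with RSB and the mean-field rate of convergence to it. In higher dimensions, Corollary~\ref{cor: trichotomy} leaves RSB as the only kind of order that is compatible with this rate.

Theorem~\ref{thm: 2d} is consistent with the prediction of Franz, Parisi and Virasoro \cite{FPV} that RSB disappears below dimension $5/2$. That prediction rests on a mean-field computation of the cost of an overlap interface. The proof below uses only that this cost is at most proportional to the length of the interface.

\section{Proof of Theorem \ref{thm: 2d}}
\label{sec: proof}

We first give the idea. Fix a replica $\sigma$ and cut a large square into blocks of side $\ell$. In block $j$, add $v_js_X(\sigma)/\ell$ to the couplings. This acts on a second replica as a field of strength $v_j\ell$ conjugate to its overlap with $\sigma$ in that block. The component of the disorder along these directions is random. If the susceptibility is bounded, its variance is at least a constant in every direction, as for a white noise. On the other hand, when two values of the overlap coexist, the total field on a set of blocks cannot exceed the cost of a wall around that set. In two dimensions this cost is also proportional to $\ell$. So $v$ satisfies a perimeter bound on every set, which is incompatible with white noise over many scales.

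Assume that the metastate has RSB. If $R(\sigma,\cdot)$ were $\Gamma$-almost surely constant for $\Gamma$-almost all $\sigma$, then $R$ would be $\Gamma\times\Gamma$-almost surely constant, by symmetry. Hence there is $\delta\in(0,1)$ such that the event
\begin{equation}
\label{eqn: A}
\Gamma\times\Gamma\Big\{(\sigma',\sigma''):\ R(\sigma,\sigma')-R(\sigma,\sigma'')\geq\delta\Big\}\geq\delta\ ,
\end{equation}
which depends on $\omega=(J,\Gamma,\sigma)$, has probability at least $\delta$. Let $n$ be a large integer and set
$$
\ell=n^5\ ,\qquad \chi^*=1+\max_{r\leq n\ell}\chi_r\ .
$$
We shall prove that $\chi^*\geq c\log n$. The theorem follows by taking $n=\lfloor L^{1/6}\rfloor$. We may and do assume that $\chi^*\leq\log n$. Constants never depend on $n$.

\subsection{Shifting the couplings along a replica}

For $j\in\Z^2$, define the block $B_j=W_\ell+\ell j$. Let $\BB=\{0,\dots,n-1\}^2$ and
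$$
\V=\Big\{v\in\R^\BB:\ \sum_jv_j=0\Big\}\ ,
$$
with its Euclidean norm and Lebesgue measure. For fixed $\sigma$ and $j\in\BB$, consider the functions of a second configuration
$$
V_j(\tau)=m\ell\,R^{B_j}(\sigma,\tau)\ ,\qquad U_j(\tau)=V_j(\tau)-m\ell\,R(\sigma,\tau)\ .
$$
Note that $v\cdot V=v\cdot U$ for $v\in\V$. If $Q\subset\BB$ is a square of side $p$, then the blocks indexed by $Q$ form a square of side $p\ell$, and so
\begin{equation}
\label{eqn: U}
\E\,\Gamma\Big(\Big(\sum_{j\in Q}U_j\Big)^2\Big)=m^2p^2\chi_{p\ell}\leq m^2p^2\chi^*\ .
\end{equation}

For $v\in\V$, let $k_X=v_js_X(\sigma)/\ell$ if $X\in B_j^*$ with $j\in\BB$, and $k_X=0$ otherwise. Put $\alpha=\sum_{X\in\{0\}^*}a_X^2>0$ and $\xi_j=\ell^{-1}\sum_{X\in B_j^*}J_Xs_X(\sigma)$. Then
\begin{equation}
\label{eqn: k}
k\cdot s(\tau)=v\cdot V(\tau)\ ,\qquad k\cdot s(\sigma)=0\ ,\qquad k\cdot J=v\cdot\xi\ ,\qquad |k|^2=\alpha|v|^2\ .
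\end{equation}
The maps $T_v\omega=(J+k,\Gamma^k,\sigma)$ satisfy $T_vT_w=T_{v+w}$. Define
$$
\rho_\omega(v)=\frac{\exp\big(-v\cdot\xi-\alpha|v|^2/2\big)}{\Gamma\big(e^{\beta v\cdot V}\big)}\ ,\qquad
N_\omega=\int_\V\rho_\omega(v)\,dv\ ,\qquad \pi_\omega=\frac{\rho_\omega}{N_\omega}\ .
$$
Since $V$ is bounded, $\pi_\omega$ is a smooth probability density with Gaussian tails. The map $T_v$ adds $\alpha v$ to $\xi$, and it follows that
\begin{equation}
\label{eqn: cocycle}
\rho_\omega(v+w)=\rho_\omega(v)\,\rho_{T_v\omega}(w)\ .
\end{equation}
The next lemma says that $\pi_\omega$ is the conditional law of the system along the orbit of $\omega$.

\begin{lem}
\label{lem: orbit}
For every measurable $\Phi\geq0$, we have $\E\int\Phi(T_v\omega)\,\pi_\omega(v)\,dv=\E\,\Phi(\omega)$.
\end{lem}
\begin{proof}
Let $E=\bigcup_{j\in\BB}B_j^*$, and condition on $J_{E^c}$ and $\zeta=\Gamma^{-J_E}$. Then $\Gamma=\zeta^{J_E}$, and $(J_E,\sigma)$ has law proportional to
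$$
e^{-|J_E|^2/2}\ \frac{e^{\beta J_E\cdot s(\sigma)}}{\zeta(e^{\beta J_E\cdot s})}\ dJ_E\ \zeta(d\sigma)\ .
$$
For each $\sigma$, substitute $J_E+k$ for $J_E$. By \eqref{eqn: k}, this gives
\begin{equation}
\label{eqn: CM}
\E\big[\Psi(T_v\omega)\rho_\omega(v)\big]=\E\,\Psi(\omega)
\end{equation}
for every $v\in\V$ and every measurable $\Psi\geq0$. By \eqref{eqn: cocycle}, $N_{T_{-v}\omega}=N_\omega/\rho_\omega(-v)$. Applying \eqref{eqn: CM} to $\Psi(\omega)=\Phi(\omega)/N_{T_{-v}\omega}$, we get $\E[\Phi(T_v\omega)\pi_\omega(v)]=\E[\Phi(\omega)\pi_\omega(-v)]$. Now integrate over $v$.
\end{proof}

Let $S_\omega=\nabla\log\rho_\omega(0)\in\V$. For $u\in\V$, the Fisher information of $\pi_\omega$ in the direction $u$ is
$$
\I_\omega(u)=\int(\partial_u\log\pi_\omega)^2\,\pi_\omega\,dv=-\int(\partial_u^2\log\pi_\omega)\,\pi_\omega\,dv\ .
$$
By \eqref{eqn: cocycle}, the derivatives of $\log\pi_\omega$ at $v$ are those of $\log\rho_{T_v\omega}$ at $0$. Moreover $-\partial_u^2\log\rho_\omega(0)=\alpha|u|^2+\beta^2\Var_\Gamma(u\cdot V)$. Applying Lemma~\ref{lem: orbit} to both integrals, we find
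\begin{equation}
\label{eqn: fisher}
\E\,\I_\omega(u)=\E(u\cdot S_\omega)^2\leq\alpha|u|^2+\beta^2\,\E\,\Gamma\big((u\cdot U)^2\big)\ .
\end{equation}

\subsection{Fluctuations on all scales}

For $p\in\{1,2,4,\dots\}$ with $p\leq n/8$, and $z\in\{0,\dots,n-2p\}^2$, define
$$
\varphi_{p,z}=\frac1{p^3}\sum_{y\in W_p}\mathbf 1_{z+y+W_p}\ ,\qquad \Q(v)=\sum_{p,z}(\varphi_{p,z}\cdot v)^2\ .
$$
The number $M$ of pairs $(p,z)$ is at least $cn^2\log n$. The function $\varphi_{p,z}$ is supported on at most $4p^2$ points of $\BB$, takes values in $[0,1/p]$, and has sum $p$. So $1/4\leq|\varphi_{p,z}|^2\leq1$. Its projection on $\V$ is $u_{p,z}=\varphi_{p,z}-pn^{-2}\mathbf 1_\BB$, and $|u_{p,z}|^2=|\varphi_{p,z}|^2-p^2/n^2\geq1/5$.

\begin{lem}
\label{lem: lower}
With probability at least $1-\delta/2$,
$$
\int\Q(v)\,\pi_\omega(v)\,dv\geq\frac{c\,n^2\log n}{\chi^*}\ .
$$
\end{lem}
\begin{proof}
By \eqref{eqn: U} and the triangle inequality, the $L^2$-norm of $u_{p,z}\cdot U$ is at most $(1+p/n)m\sqrt{\chi^*}$. Hence $\E\,\I_\omega(u_{p,z})\leq C\chi^*$ by \eqref{eqn: fisher}. By Markov's inequality, $\sum_{p,z}\I_\omega(u_{p,z})\leq2CM\chi^*/\delta$ with probability at least $1-\delta/2$.

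Integration by parts gives $|u|^2=-\int(u\cdot v)\,(\partial_u\log\pi_\omega)\,\pi_\omega\,dv$ for $u\in\V$. Sum this over the vectors $u_{p,z}$, and note that $u_{p,z}\cdot v=\varphi_{p,z}\cdot v$ on $\V$. The Cauchy--Schwarz inequality yields the Cram\'er--Rao bound
$$
\Big(\frac M5\Big)^2\leq\Big(\sum_{p,z}\I_\omega(u_{p,z})\Big)\int\Q(v)\,\pi_\omega(v)\,dv\ ,
$$
and the claim follows.
\end{proof}

\subsection{The constraint imposed by walls}

For non-empty $A\subset\BB$, let $\Per(A)\geq4$ be the number of edges of $\Z^2$ with exactly one endpoint in $A$. Write $v(A)=\sum_{j\in A}v_j$ and
$$
\|v\|_*=\max_{\emptyset\neq A\subset\BB}\frac{|v(A)|}{\Per(A)}\ .
$$
Taking singletons shows that $\sum_j|v_j|\leq4n^2\|v\|_*$ and $|v|\leq4n\|v\|_*$. The following lemma is the only place where RSB is used.

\begin{lem}
\label{lem: upper}
With probability at least $\delta-o(1)$ as $n\to\infty$, we have $\int\|v\|_*^2\,\pi_\omega(v)\,dv\leq C$.
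\end{lem}
\begin{proof}
Call a {\it side} the set of $\ell$ lattice edges that join two adjacent blocks, at least one of which is indexed by $\BB$. There are at most $4n^2$ sides. We work on the event that \eqref{eqn: A} holds, that
\begin{equation}
\label{eqn: good}
\Gamma(|U|^2)\leq n^4\ ,\qquad |S_\omega|\leq n^2\ ,
\end{equation}
and that, for every side, the sum of $|a_XJ_X+b_X|$ over the sets $X$ within distance $r_0$ of it is at most $C_1\ell$.

By \eqref{eqn: U} with $p=1$, $\E\,\Gamma(|U|^2)\leq m^2n^2\log n$. Summing \eqref{eqn: fisher} over an orthonormal basis of $\V$ gives $\E|S_\omega|^2\leq Cn^2\log n$. So \eqref{eqn: good} fails with probability $o(1)$. For $C_1$ large, the condition on the sides fails with probability at most $Cn^2/\ell$, by Chebyshev's inequality. The event thus has probability at least $\delta-o(1)$.

Fix $v\in\V$, and let $A$ attain the maximum in $\|v\|_*$. By \eqref{eqn: good}, $\Gamma(|U|>2n^2/\sqrt\delta)\leq\delta/4$. Combine this with \eqref{eqn: A}, exchanging $\sigma'$ and $\sigma''$ if $v(A)<0$. We obtain a set of pairs $(\sigma',\sigma'')$ of $\Gamma\times\Gamma$-measure at least $\delta/2$ on which
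$$
v(A)\big(R(\sigma,\sigma')-R(\sigma,\sigma'')\big)\geq\delta|v(A)|\ ,\qquad |U(\sigma')|+|U(\sigma'')|\leq Cn^2\ .
$$
For such a pair, let $\tau$ equal $\sigma'$ on $\Lambda=\bigcup_{j\in A}B_j$ and $\sigma''$ elsewhere. Only $O(\ell)$ sets of $B_j^*$ are not contained in $B_j$, and each contributes at most $1/\ell$ to $V_j$. Therefore $V_j(\tau)=m\ell R(\sigma,\sigma')+O(n^2)$ for $j\in A$, and $V_j(\tau)=m\ell R(\sigma,\sigma'')+O(n^2)$ for $j\in\BB\setminus A$. Since $\sum_jv_j=0$,
$$
v\cdot V(\tau)\geq m\delta\ell\,|v(A)|-Cn^4\|v\|_*\ .
$$
Every $X\in\partial\Lambda$ lies within distance $r_0$ of one of the $\Per(A)$ sides that bound $\Lambda$. Hence Lemma~\ref{lem: glue} gives
$$
\log\Gamma\big(e^{\beta v\cdot V}\big)\geq\log\frac\delta2+\beta\ell\Per(A)\big(m\delta\|v\|_*-4C_1\big)-Cn^4\|v\|_*\ .
$$
Next, $v\cdot\xi=-v\cdot S_\omega-\beta\,v\cdot\Gamma(U)$ by the definition of $S_\omega$. So \eqref{eqn: good} implies
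\begin{equation}
\label{eqn: xi}
|v\cdot\xi|\leq Cn^2|v|\leq Cn^3\|v\|_*\ .
\end{equation}
Set $K=1+8C_1/(m\delta)$ and $c_1=\beta m\delta$. Recall that $\ell=n^5$ and $\Per(A)\geq4$. The last two displays show that, for large $n$,
\begin{equation}
\label{eqn: tail}
\rho_\omega(v)\leq e^{-c_1\ell\|v\|_*}\qquad\text{whenever }\|v\|_*\geq K\ .
\end{equation}

It remains to normalize. By \eqref{eqn: xi} and the bound $|V|\leq m\ell n$, we have $\rho_\omega(v)\geq c$ for $|v|\leq n^{-6}$. This ball contains a cube of side $n^{-7}$, so $N_\omega\geq c\,n^{-7n^2}$. For large $n$ and $\|v\|_*\geq K$, \eqref{eqn: tail} gives
$$
\|v\|_*^2\,\rho_\omega(v)\leq e^{-c_1\ell/2}\,e^{-4n^2\|v\|_*}\leq e^{-c_1\ell/2}\,e^{-n|v|}\ .
$$
The integral of $e^{-n|v|}$ over $\V$ is at most $2^{n^2}$, because $n|v|$ dominates the $\ell^1$-norm of the coordinates of $v$ in an orthonormal basis. We conclude that, for large $n$,
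$$
\int\|v\|_*^2\,\pi_\omega(v)\,dv\leq K^2+C\,(2n^7)^{n^2}e^{-c_1n^5/2}\leq K^2+1\ .\qedhere
$$
\end{proof}

The last ingredient is a deterministic inequality, proved in Appendix~\ref{app: scales}. The point is that the $\log n$ scales in $\Q$ cost no factor of $\log n$.

\begin{lem}
\label{lem: scales}
For all $v\in\R^\BB$, we have $\Q(v)\leq Cn^2\|v\|_*^2$.
\end{lem}

For large $n$, the events of Lemmas~\ref{lem: lower} and \ref{lem: upper} intersect. For $\omega$ in the intersection,
$$
\frac{c\,n^2\log n}{\chi^*}\leq\int\Q(v)\,\pi_\omega(v)\,dv\leq Cn^2\ .
$$
Therefore $\chi^*\geq c\log n$, and Theorem~\ref{thm: 2d} is proved. \qed

\appendix
\section{Proof of Lemma \ref{lem: scales}}
\label{app: scales}

Put $\gamma_p(z)=\varphi_{p,z}\cdot v$ for the admissible pairs $(p,z)$, and $\gamma_p(z)=0$ for all other $z\in\Z^2$. The function
$$
w=\sum_{p,z}\gamma_p(z)\,\varphi_{p,z}=\sum_p\gamma_p*\varphi_{p,0}
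$$
is supported in $\BB$ and satisfies $w\cdot v=\Q(v)$. Write $w=\int_0^\infty(\mathbf 1_{\{w>t\}}-\mathbf 1_{\{w<-t\}})\,dt$, and apply the definition of $\|v\|_*$ to each level set. At most $4n^2$ edges meet $\BB$, so
\begin{equation}
\label{eqn: coarea}
\Q(v)\leq\|v\|_*\sum_{\{i,j\}}|w_i-w_j|\leq2n\,\|v\|_*\Big(\sum_{\{i,j\}}(w_i-w_j)^2\Big)^{1/2},
\end{equation}
where the sums are over the edges of $\Z^2$. For $\theta\in[-\pi,\pi]^2$, the Fourier transform of $\varphi_{p,0}$ satisfies
$$
|\hat\varphi_{p,0}(\theta)|=\frac1{p^3}\prod_{i=1}^2\frac{\sin^2(p\theta_i/2)}{\sin^2(\theta_i/2)}\leq p\,\min\Big\{1,\frac{2\pi^2}{p^2|\theta|^2}\Big\}\ .
$$
As $p$ runs over powers of two,
$$
\sum_p|\theta|^2|\hat\varphi_{p,0}(\theta)|^2\leq C\sum_p\min\big\{(p|\theta|)^2,(p|\theta|)^{-2}\big\}\leq C
$$
uniformly in $\theta$. By Parseval's identity and the Cauchy--Schwarz inequality,
$$
\sum_{\{i,j\}}(w_i-w_j)^2\leq\int|\theta|^2\Big|\sum_p\hat\gamma_p\,\hat\varphi_{p,0}\Big|^2\frac{d\theta}{(2\pi)^2}\leq C\sum_p\int|\hat\gamma_p|^2\frac{d\theta}{(2\pi)^2}=C\,\Q(v)\ .
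$$
Inserting this in \eqref{eqn: coarea} proves the lemma. \qed

\section{The spin overlap without replica symmetry breaking}
\label{app: spin}

We prove the fact used in Theorem~\ref{thm: flip}.

\begin{lem}
If a metastate of the EA model has no RSB, then almost surely $q^2$ is constant under $\Gamma\times\Gamma$.
\end{lem}
\begin{proof}
Call a function of $z\in\Z^d$ {\it negligible} if its average over $|z|_\infty<L$ tends to zero as $L\to\infty$. Since $R^{W_L}\to R$ in $L^2$, we have $\chi_L=o(L^d)$. By \eqref{eqn: var chi} and translation invariance, $\E\Cov_\Gamma(\sigma_e,\sigma_{f+z})^2$ is negligible for any two edges $e$ and $f$.

Let $h$ and $h'$ be finitely supported, and let $h'_z$ be the translate of $h'$ by $z$. Then
$$
\log\frac{\Gamma(e^{\beta h\cdot s}e^{\beta h'_z\cdot s})}{\Gamma(e^{\beta h\cdot s})\,\Gamma(e^{\beta h'_z\cdot s})}
=\beta^2\int_0^1\!\!\int_0^1\Cov_{\Gamma^{th+t'h'_z}}(h\cdot s,\,h'_z\cdot s)\,dt\,dt'\ .
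$$
The density in \eqref{eqn: ac} has $L^2$-norm $e^{|k|^2/2}$, which is bounded uniformly for $k=th+t'h_z'$. By the Cauchy--Schwarz inequality, the expected absolute value of the right side is negligible. Hence so is $\E|\Cov_\Gamma(e^{\beta h\cdot s},e^{\beta h'_z\cdot s})|$. Taking linear combinations, we find that $\E|\Cov_\Gamma(\sigma_S,\sigma_{T+z})|$ is negligible for all finite sets $S$ and $T$ of even size.

Now fix $r$ and let $Y_L=L^{-d}\sum_{z\in W_L}(q^{W_r+z})^2$. The variance of $Y_L$ under $\Gamma\times\Gamma$ is an average, over $z,z'\in W_L$ and over even subsets $S,T$ of $W_r$, of the terms
$$
\Gamma(\sigma_{S+z}\sigma_{T+z'})^2-\Gamma(\sigma_{S+z})^2\,\Gamma(\sigma_{T+z'})^2\leq2\,|\Cov_\Gamma(\sigma_{S+z},\sigma_{T+z'})|\ .
$$
So $\E\Var_{\Gamma\times\Gamma}(Y_L)\to0$ as $L\to\infty$. On the other hand, $\E(Y_L-q^2)^2\leq4\,\E(q^{W_r}-q)^2$ for every $L$. Letting $L\to\infty$ and then $r\to\infty$ gives $\E\Var_{\Gamma\times\Gamma}(q^2)=0$.
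\end{proof}

\end{document}
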